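\documentclass[11pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Sharp bounds for the non-monotonicity of default probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Default probabilities are expected to fall as the credit score improves. This
property is known to hold exactly when the cut-off tests based on the score
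are most powerful. We determine the sharp quantitative form of this
equivalence. Suppose that the cut-off tests lose a given amount of power on
average over the levels. For every proper scoring rule and every optimal
Receiver Operating Characteristic curve, we find the exact worst-case distance
of the conditional default probability from the monotone functions of the
score. We then show that perfectly separable portfolios are the worst case for
all scoring rules at once. This gives the exact bound for each overall default
probability, the optimal constants in the known inequalities for the Brier
score and for misclassification costs, and a sharp inequality for the
logarithmic score. No regularity of the distributions is assumed. Finally, we
find the largest loss of power that is compatible with given values of the
Information Value and the Accuracy Ratio.\\[1ex]
\textsc{Keywords:} Conditional default probability, most powerful test, proper
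scoring rule, isotonic regression, Information Value, Accuracy Ratio.
\end{abstract}

\section{Introduction}

A bank that works with internal ratings attaches a default probability to each
score, and supervisors expect better scores to carry smaller probabilities.
\citet[Proposition~3.1]{Tasche02} gave a test-theoretic reason for this. For
continuous positive score densities, he showed that the conditional default
probability is monotone if and only if cut-off tests are most powerful at every
level. Both properties amount to concavity of the ordinal dominance graph, or
Receiver Operating Characteristic (ROC) curve.

The qualitative picture is by now well understood. Converses to the optimality
of one-sided tests go back to \citet{Pfanzagl62}. \citet{Gneiting22} treat
concave ROC curves in the discrete and the continuous case, and
\citet{Duembgen23} treat arbitrary distributions. \citet{Medlock20} construct
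the optimal ROC curve from a non-concave one.

Cut-off tests are rarely exactly optimal, however. Suppose that their power,
averaged over all levels, falls short of the optimum by $\Delta$. How far from
monotone can the default probability be? Write $A=p(1-p)\Delta$, where $p$ is
the overall default probability. The strongest general answers we know of are
due to \citet{Narasimhan13}. Under mild assumptions on the score distribution,
they bound the excess Brier score of the best monotone default probability
curve by $\sqrt{8A}$, and the excess misclassification cost of the best cut-off
by $\sqrt{2A}$. \citet{Pu26} call the best possible bound of such a kind a
regret transfer function. They give a linear bound for the error rate on finite
lists under a margin condition.

We compute this function exactly for every proper scoring rule, both when the
optimal ROC curve is prescribed and when only $p$ is prescribed. We also
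characterize the optimal ROC curves for which the bound is linear in $\Delta$,
and the scoring rules for which a universal square-root bound exists. Three
special cases are shown below. Each constant in the last column is optimal for
every $p$.
\begin{center}
\begin{tabular}{lcc}
\hline
Excess loss & \citet{Narasimhan13} & This paper\\
\hline
Brier score & $\sqrt{8A}$ & $\sqrt{2A/3}$\\
Error costs $t$ and $1-t$ & $\sqrt{2A}$ & $\sqrt{2t(1-t)A}$\\
Logarithmic score & -- & $\pi\sqrt{2A/3}$\\
\hline
\end{tabular}
\end{center}

Section~\ref{sec:facts} defines the loss of power and the distance from
monotonicity. The main results are Theorems~\ref{th:main} and~\ref{th:worst} in
Section~\ref{sec:main}. Section~\ref{sec:iv} bounds the loss of power in terms
of the Information Value and the Accuracy Ratio. All proofs are in the Appendix.

\section{Setting and basic facts}
\label{sec:facts}

The type $T$ of an obligor is $D$ (default) or $N$ (non-default), and
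$p=\Prob[D]\in(0,1)$. We use the following notation.
\begin{itemize}
\item $X$ is the information on which tests may be based, with values in any
measurable space. The score $S$ is a real measurable function of $X$, and low
scores are meant to signal default. \citet{Tasche02} considers the case $X=S$.
A \emph{model} is a joint distribution of $(X,S,T)$.
\item $\eta=\Prob[D\,|\,X]$ is the conditional default probability.
\item $U=F(S-)+\xi\,(F(S)-F(S-))$ is the \emph{rank} of the score. Here $F$ is
the distribution function of $S$, and $\xi$ is uniform on $(0,1)$ and
independent of $(X,T)$. Then $U$ is uniform and $S=F^{-1}(U)$ almost surely
\citep{Rueschendorf09}.
\item $U^\ast$ is the rank of the score $-\eta$. Thus $\eta=q(U^\ast)$ for a
non-increasing function $q:(0,1)\to[0,1]$ with integral $p$.
\end{itemize}
Integrals without limits are taken over $(0,1)$, with respect to Lebesgue
measure unless another measure is shown. Put
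\[
C(u)=\E[\eta\,\ind_{\{U\le u\}}],\qquad
Q(u)=\E[\eta\,\ind_{\{U^\ast\le u\}}]=\int_0^u q .
\]
Then $C\le Q$, with equality at $0$ and $1$. The function $C$ is Lipschitz, and
its derivative $c$ has values in $[0,1]$.

The randomized \emph{cut-off test} that rejects $T=N$ when $U\le u$ has Type~I
error $\alpha(u)=(u-C(u))/(1-p)$ and power $C(u)/p$. Let $\delta(\alpha)$ be the
largest power of a cut-off test at level $\alpha\in[0,1]$. This is the ordinal
dominance function of $S$. Let $\delta^\ast(\alpha)$ be the largest power of
any randomized $X$-based test at that level. By the Neyman--Pearson Lemma,
$\delta^\ast$ is the ordinal dominance function of $-\eta$. Prescribing $q$ is
therefore the same as prescribing $p$ and the optimal ROC curve $\delta^\ast$.

\begin{definition}[Loss of power]
The \emph{loss of power} is the function $\delta^\ast-\delta$. We denote its
average by $\Delta=\int(\delta^\ast-\delta)$ and put $A=p(1-p)\Delta$.
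\end{definition}
Both $\delta$ and $\delta^\ast$ are right-continuous. Hence $\Delta=0$ means
that cut-off tests are most powerful at every level. We have
$\delta(\alpha(u))=C(u)/p$ wherever $\alpha'(u)>0$, so substitution gives
\begin{equation}\label{eq:area}
p(1-p)\int\delta=\int C\,(1-c)=\int C-\frac{p^2}{2}.
\end{equation}
The same formula holds for $\delta^\ast$ and $Q$. Therefore
\begin{equation}\label{eq:A}
A=\int(Q-C)=\E[\eta\,(U-U^\ast)].
\end{equation}

We measure distances with proper scoring rules. Let $\varphi:[0,1]\to\mathbb R$
be continuous and convex, with right derivative $\varphi'$ on $(0,1)$. For
$x\in[0,1]$ and $k\in\mathbb R$ define
\[
\varphi^\ast(k)=\max_{0\le y\le1}\bigl(yk-\varphi(y)\bigr),\qquad
d(x,k)=\varphi(x)+\varphi^\ast(k)-xk\ \ge 0 .
\]
We have $d(x,k)=0$ if and only if $k$ is a subgradient of $\varphi$ at $x$.
Moreover,
\[
d(x,\varphi'(y))=\varphi(x)-\varphi(y)-\varphi'(y)(x-y).
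\]
Under the proper scoring rule generated by $\varphi$, this is the expected
excess loss from announcing the default probability $y$ when $x$ is correct
\citep{Savage71}.

\begin{definition}[Monotonicity defect]
The \emph{monotonicity defect} is
\[
M_\varphi=\inf\bigl\{\E[d(\eta,k(S))]:\ k \text{ bounded and non-increasing}\bigr\}.
\]
\end{definition}
Let $\bar C$ be the least concave majorant of $C$, and let $\bar c$ be its
derivative. Then $\bar c(U)$ is the isotonic regression of $\eta$ on $S$. The
next lemma collects classical facts on isotonic regression \citep{Barlow72} and
the mixture representation of \citet{Schervish89}.

\begin{lemma}[Representations of the defect]\label{le:rep}
Write $M_t$ for the defect that belongs to $\varphi(x)=(x-t)_+$, $0<t<1$. Then
\begin{equation}\label{eq:rep}
M_\varphi=\inf_k\E[d(\eta,k(U))]=\int\varphi(q)-\int\varphi(\bar c)
=\int M_t\,d\varphi'(t),
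\end{equation}
where $k$ runs through the bounded non-increasing functions on $(0,1)$. The
variable $\bar c(U)$ is almost surely a non-increasing function of $S$. The
infimum is approached by $k=\varphi'(y_n)$, where $y_n$ is $\bar c$ truncated
to $[1/n,1-1/n]$.
\end{lemma}
Thus $M_\varphi$ is the excess loss of the best monotone default probability
curve. In the following examples, $g$ runs through the non-increasing functions
with values in $[0,1]$.
\begin{itemize}
\item For the \emph{Brier score}, $\varphi(x)=x^2$, the defect is
$M_{\mathrm B}=\min_g\E[(\eta-g(S))^2]$.
\item For the \emph{logarithmic score}, $\varphi(x)=x\log x+(1-x)\log(1-x)$, it
is
\[
M_{\log}=\min_g\E\Bigl[\eta\log\frac{\eta}{g(S)}
+(1-\eta)\log\frac{1-\eta}{1-g(S)}\Bigr].
\]
\item Let a Type~I error cost $t$ and a Type~II error cost $1-t$. A test with
Type~I error $\alpha$ and power $\beta$ then has expected cost
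\begin{equation}\label{eq:cost}
t(1-p)\,\alpha+(1-t)\,p\,(1-\beta).
\end{equation}
The defect $M_t$ is the smallest cost of a cut-off test minus the smallest cost
of an $X$-based test. Indeed, here $\varphi'$ takes only the values $0$ and
$1$, with $d(x,0)=(x-t)_+$ and $d(x,1)=(t-x)_+$.
\end{itemize}

\section{Nearly monotone default probabilities and nearly optimal cut-off tests}
\label{sec:main}

Let $\mathcal L$ be the set of non-increasing Lipschitz functions on $[0,1]$,
and let $\Lip(k)$ be the Lipschitz constant of $k$. For given $q$ and $\varphi$
define
\begin{equation}\label{eq:K}
K(a)=\inf_{k\in\mathcal L}\Bigl\{\int d(q(u),k(u))\,du+a\Lip(k)\Bigr\},
\qquad a\ge0 .
\end{equation}
This expression has the form of a Peetre $K$-functional from approximation
theory. It does not involve the score. Nevertheless, it describes exactly how
bad a score with a given loss of power can be.

\begin{theorem}[Exact bound for a given optimal ROC curve]\label{th:main}\ \\
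Fix $q$ and $\varphi$. The function $K$ is non-decreasing, concave and
continuous on $[0,\infty)$, with $K(0)=0$.
\begin{enumerate}
\item[(i)] Every model with this $q$ satisfies $M_\varphi\le K(A)$.
\item[(ii)] For each $a>0$, $K(a)$ is the supremum of $M_\varphi$ over all
models with this $q$ and $A\le a$. The supremum does not change if only models
with $X=S$ and uniformly distributed $S$ are admitted.
\item[(iii)] For each $a>0$, $K(a)$ is the maximum of
$\int\varphi(q)-\int\varphi(G')$ over all concave $G\le Q$ with $G(0)=0$,
$G(1)=p$ and $\int(Q-G)\le a$.
\end{enumerate}
\end{theorem}
As an example, take the Brier score and a uniformly distributed $\eta$. For
$a\le1/12$ put $k(u)=1+(1-12a)(1-2u)$. Using $k$ in (\ref{eq:K}) and $G'=k/2$
in (iii) gives matching bounds, namely $K(a)=2a-12a^2$. So the defect can be
of much smaller order than $\sqrt A$. The next result says when it is of
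order $A$.

\begin{corollary}[Linear bounds]\label{co:linear}
Fix $q$, $\varphi$ and $\lambda\ge0$. The inequality $M_\varphi\le\lambda A$
holds for all models with this $q$ if and only if there is $k\in\mathcal L$
with $\Lip(k)\le\lambda$ such that $k(u)$ is a subgradient of $\varphi$ at
$q(u)$ for almost all $u$.
\end{corollary}
For the logarithmic score, the condition says that $\log(q/(1-q))$ is
$\lambda$-Lipschitz. Up to an additive constant, this function is the weight of
evidence, expressed in terms of its own rank.

Often $q$ is unknown, and one needs a bound that depends only on $p$. Call a
model \emph{separable} if $\eta\in\{0,1\}$ almost surely, that is, if
$q=\ind_{(0,p)}$. Define
\begin{align}
K_p(a)&=\inf_{\mu\in\mathbb R,\ \lambda\ge0}\Bigl\{\int_0^p d(1,\mu-\lambda u)\,du
+\int_p^1 d(0,\mu-\lambda u)\,du+\lambda a\Bigr\},\label{eq:Kp}\\
\sigma_\varphi^2&=\int(\varphi')^2-\Bigl(\int\varphi'\Bigr)^2\ \in[0,\infty].\notag
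\end{align}
Call a model \emph{smooth} if $X=S$ and Assumption~2.1 of \citet{Tasche02}
holds. This means that the conditional densities of $S$ given $D$ and $N$ are
positive and continuous on an open interval, and that the level sets of their
ratio are Lebesgue null sets.

\begin{theorem}[Exact bound for a given overall default probability]\label{th:worst}\
\begin{enumerate}
\item[(i)] For every model there is a separable model with the same $p$ and
the following two properties. Its loss of power is the non-increasing
rearrangement of the original loss of power. Its defect $M_\varphi$ is at least
the original one, for every $\varphi$.
\item[(ii)] Every model satisfies $M_\varphi\le K_p(A)$. For each $a>0$,
$K_p(a)$ is the supremum of $M_\varphi$ over all models with overall default
probability $p$ and $A\le a$. The supremum does not change if only smooth
models are admitted.
\item[(iii)] For every $p$ and $a>0$ we have
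$K_p(a)\le\sigma_\varphi\sqrt{2a}$. Moreover,
\[
\lim_{a\downarrow0}\frac{K_p(a)}{\sqrt{2a}}=\sigma_\varphi .
\]
\end{enumerate}
\end{theorem}
By (iii), a universal bound of order $\sqrt A$ exists if and only if $\varphi'$
is square integrable. In the three examples $\sigma_\varphi^2$ equals $1/3$,
$\pi^2/3$ (the variance of the logistic distribution) and $t(1-t)$. Hence
\begin{equation}\label{eq:three}
M_{\mathrm B}\le\sqrt{2A/3},\qquad M_{\log}\le\pi\sqrt{2A/3},\qquad
M_t\le\sqrt{2t(1-t)A},
\end{equation}
and none of these constants can be lowered for any $p$.

When defaults are rare, the full function $K_p$ is more informative than
(\ref{eq:three}). For the Brier score and $p\le1/2$ it is
\begin{equation}\label{eq:brier}
K_p(a)=\begin{cases}
\sqrt{2a/3}, & 0\le a\le \frac{p^2}{6},\\[1ex]
p-\dfrac{8p^3}{9(p^2+2a)}, & \frac{p^2}{6}\le a\le\frac p3-\frac{p^2}{2},\\[2ex]
p(1-p)-3\bigl(p(1-p)-2a\bigr)_+^2, & a\ge\frac p3-\frac{p^2}{2},
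\end{cases}
\end{equation}
and $K_{1-p}=K_p$ by symmetry. Take $p=0.01$ and $\Delta=0.002$. Then
$\sqrt{8A}$ exceeds the trivial bound $p(1-p)=0.0099$, whereas
(\ref{eq:brier}) is about $0.0036$.

For the logarithmic score, (\ref{eq:Kp}) optimizes over default probability
curves that are logistic in the rank. \citet{Kim21} obtained these curves by
maximizing entropy for a given area under the ROC curve. The same variational
problem governs the limit shape of integer partitions \citep{Vershik96}, which
is why the Hardy--Ramanujan constant $\pi\sqrt{2/3}$ appears in
(\ref{eq:three}). In our terms, that problem is the separable case. Part (i)
of Theorem~\ref{th:worst} is what carries the bound over to all models.

Part (i) also applies to summaries of the loss of power other than its average.
For instance, put $H(x)=x\varphi(1)+(1-x)\varphi(0)-\varphi(x)$, and suppose that
$\delta^\ast-\delta\le\varepsilon\le1$ at every level. Then
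\begin{equation}\label{eq:sup}
M_\varphi\le(1-p+p\varepsilon)\,H\Bigl(\frac{p\varepsilon}{1-p+p\varepsilon}\Bigr),
\end{equation}
and some separable model attains this bound.

We complete the picture with the reverse inequality and with distances that do
not come from a scoring rule.

\begin{proposition}[Reverse bound and $L^r$-distances]\label{pr:more}\
\begin{enumerate}
\item[(i)] Every model satisfies $M_{\mathrm B}\ge3A^2$. For every $p$ and
every value $A\in(0,\min(p,1-p)/3]$, some smooth model attains equality.
\item[(ii)] Let $r\ge1$ and $\gamma_r=\Gamma(r+1)^2/\Gamma(2r+1)$. Every model
satisfies
\[
\inf_g\E\bigl[|\eta-g(S)|^r\bigr]\le2\sqrt{\gamma_rA},
\]
where $g$ runs through the non-increasing functions with values in $[0,1]$. The
constant is optimal for every $p$, also among models with $X=S$.
\end{enumerate}
\end{proposition}
Part (i) gains a factor of $3$ over the inequality $M_{\mathrm B}\ge A^2$ that
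follows from the plug-in bound of \citet{Clemencon08}; see also
\citet{Agarwal14}. For $r=1$, part (ii) says that the law of $(X,T)$ is within
total variation distance $\sqrt{2A}$ of the set of laws with monotone
conditional default probability.

In particular, every model satisfies
\[
3A^2\ \le\ \min_g\E[(\eta-g(S))^2]\ \le\ \sqrt{2A/3},
\]
with optimal constants on both sides. So $\Delta=0$ if and only if $\eta$ is
almost surely a non-increasing function of $S$. For smooth models this special
case is the equivalence of \citet{Tasche02}. Its version for non-decreasing
default probabilities follows on replacing $S$ by $-S$.

All these statements concern the population. They do not address the
estimation of $\Delta$ from a sample.

\section{Information Value, Accuracy Ratio and the loss of power}
\label{sec:iv}

The bounds above require $\Delta$. We now bound it by two figures that are
commonly reported. The Accuracy Ratio of the score is $AR=2\int\delta-1$. Let
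$L$ be the density of the law of $X$ given $D$ with respect to its law given
$N$. The Information Value is
\[
IV=\E[\log L\,|\,D]-\E[\log L\,|\,N],
\]
with $IV=\infty$ if the two laws are not equivalent. For $X=S$,
\citet[Section~4]{Tasche02} pointed out that $IV$ and $AR$ have similar integral
representations. \citet{Khajavi16} bounded the area under the optimal ROC curve
in terms of the one-sided Kullback--Leibler divergences by optimizing over the
curve. We solve the corresponding problem for their sum $IV$.

For $b>0$ put
\[
I(b)=\frac{2(b\cosh b-\sinh b)}{b+\sinh b},\qquad
R(b)=\frac{2(b\cosh b-\sinh b)+\sinh b\cosh b-b}{(b+\sinh b)^2}.
\]

\begin{proposition}[Largest loss of power for given $IV$ and $AR$]\label{pr:iv}\ \\
If $0<IV<\infty$, there is a unique $b>0$ with $IV=I(b)$, and
\begin{equation}\label{eq:iv}
\Delta\le\frac{R(b)-AR}{2}.
\end{equation}
For every $b>0$ and every value of $AR$ in $[-R(b),R(b)]$, some model with
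$X=S$ attains equality. Moreover, every model satisfies
$IV\ge3\,(AR+2\Delta)^2$, and the constant $3$ is optimal.
\end{proposition}
The largest Accuracy Ratio for a given Information Value is thus $R(b)$. It is
attained by the conditional score densities
\begin{equation}\label{eq:extremal}
f_D(s)=\frac{1+e^{-s}}{2(b+\sinh b)},\qquad
f_N(s)=\frac{1+e^{s}}{2(b+\sinh b)},\qquad -b<s<b .
\end{equation}
Combining (\ref{eq:iv}) with Theorem~\ref{th:worst} gives
\[
M_\varphi\le K_p\Bigl(\tfrac12\,p(1-p)\bigl(R(b)-AR\bigr)\Bigr).
\]
A score whose Accuracy Ratio is close to the maximum allowed by its Information
Value must therefore have nearly monotone default probabilities.

\appendix
\section{Appendix}

We use two classical theorems.
\begin{itemize}
\item[(F1)] \citep{Fan53} Let $\mathcal B$ be a compact convex subset of a
Hausdorff topological vector space, and let $\mathcal L$ be a convex set. Let
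$\Psi:\mathcal B\times\mathcal L\to\mathbb R$ be concave and upper
semicontinuous in its first argument and convex in its second. Then
$\max_{\mathcal B}\inf_{\mathcal L}\Psi=\inf_{\mathcal L}\max_{\mathcal B}\Psi$.
\item[(F2)] \citep{Hardy29,Strassen65} Let $G_1\le G_2$ be concave Lipschitz
functions on $[0,1]$ that agree at $0$ and $1$, with derivatives $g_1,g_2$
taking values in $[0,1]$. Then there are random variables $W$ and $V$ such that
$W$ is uniform on $(0,1)$, $V$ has the same law as $g_2(W)$, and
$\E[V\,|\,W]=g_1(W)$. In particular, $\int\varphi(g_1)\le\int\varphi(g_2)$.
\end{itemize}
We also use integration by parts. If $G_1,G_2$ are Lipschitz and agree at $0$
and $1$, and $k$ is bounded and non-increasing, then
\begin{equation}\label{eq:parts}
\int k\,(G_2'-G_1')=\int(G_2-G_1)\,d(-k).
\end{equation}
Note that $\varphi^\ast$ is convex with slopes in $[0,1]$. Hence $d(x,\cdot)$ is
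$1$-Lipschitz, $d(0,\cdot)$ is non-decreasing, and $d(1,\cdot)$ is
non-increasing.

\subsection*{Proof of Lemma \ref{le:rep}}

For bounded non-increasing $k$ we have
\begin{equation}\label{eq:Ed}
\E[d(\eta,k(U))]=\int\varphi(q)+\int\bigl(\varphi^\ast(k)-kc\bigr).
\end{equation}
By (\ref{eq:parts}), $\int kc\le\int k\bar c$. Since
$\varphi^\ast(k)-k\bar c\ge-\varphi(\bar c)$, the expression (\ref{eq:Ed}) is at
least $\int\varphi(q)-\int\varphi(\bar c)$.

On each component of $\{\bar C>C\}$, the function $\bar c$ is constant and
equals the mean of $c$. Elsewhere $\bar c=c$ almost everywhere. By Jensen's
inequality,
\begin{equation}\label{eq:jensen}
\int\varphi(\bar c)\le\int\varphi(c).
\end{equation}
It also follows that $k_n=\varphi'(y_n)$ satisfies $\int k_nc=\int k_n\bar c$.
Furthermore,
\[
\varphi^\ast(k_n)-k_n\bar c=-\varphi(y_n)+\varphi'(y_n)(y_n-\bar c).
\]
The last term is bounded in modulus by $(|\varphi'(1/n)|+|\varphi'(1-1/n)|)/n$.
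This tends to $0$ because $\varphi'$ is monotone and integrable. So
(\ref{eq:Ed}) with $k=k_n$ converges to $\int\varphi(q)-\int\varphi(\bar c)$.

If $s$ is an atom of $S$, then $C$ is affine on $[F(s-),F(s)]$. So is $\bar C$,
since replacing it there by its chord leaves a concave majorant of $C$. Hence
$\bar c(U)$ and $k_n(U)$ are almost surely non-increasing functions of $S$.
Conversely, a non-increasing function of $S=F^{-1}(U)$ is a non-increasing
function of $U$. This proves the first two equalities in (\ref{eq:rep}).

Finally, the function $H(x)=x\varphi(1)+(1-x)\varphi(0)-\varphi(x)$ is
continuous and concave and vanishes at $0$ and $1$. Therefore
\begin{equation}\label{eq:green}
H(x)=\int\min\{(1-t)x,\ t(1-x)\}\,d\varphi'(t).
\end{equation}
The integrand is the function $H$ that belongs to $(x-t)_+$. Since
$\int q=\int\bar c$, we have $M_\varphi=\int H(\bar c)-\int H(q)$. Tonelli's
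theorem now gives the last equality in (\ref{eq:rep}). \hfill$\Box$

\subsection*{Proof of Theorem \ref{th:main}}

The function $K$ is a non-negative infimum of non-decreasing affine functions.
It is therefore non-decreasing, concave and upper semicontinuous, and hence
continuous on $[0,\infty)$. Lemma~\ref{le:rep}, applied to the score $-\eta$,
gives bounded non-increasing $k$ with $\int d(q,k)$ arbitrarily small. Each such
$k$ is an $L^1$-limit of elements of $\mathcal L$. Thus $K(0)=0$.

For $k\in\mathcal L$, equations (\ref{eq:Ed}), (\ref{eq:parts}) and
(\ref{eq:A}) give
\[
M_\varphi\le\E[d(\eta,k(U))]=\int d(q,k)+\int(Q-C)(-k')\le\int d(q,k)+A\Lip(k).
\]
This proves (i). Now fix $a>0$, and call a function $G$ \emph{admissible} if it
satisfies the constraints in (iii). Its slopes then lie in $[0,1]$, because $G$
is concave, lies below $Q$ and agrees with $Q$ at both ends.

\emph{Step 1: duality.} The set $\mathcal B=\{g\in L^2(0,1):0\le g\le1\}$ is
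convex and weakly compact. On $\mathcal B\times\mathcal L$ put
\[
\Psi(g,k)=\int\bigl(\varphi(q)-\varphi(g)+k\,(g-q)\bigr)+a\Lip(k).
\]
In $g$, this function is concave and norm continuous, hence weakly upper
semicontinuous. In $k$ it is convex. Pointwise maximization shows that
$\max_g\Psi(g,k)=\int d(q,k)+a\Lip(k)$. By (F1) there is $g\in\mathcal B$ with
$\inf_k\Psi(g,k)=K(a)$. As $\mathcal L$ is a cone and this infimum is finite,
\begin{equation}\label{eq:dual}
\int k\,(q-g)\le a\Lip(k)\quad\text{for all }k\in\mathcal L,\qquad
K(a)=\int\varphi(q)-\int\varphi(g).
\end{equation}
Put $G_0(u)=\int_0^ug$. Taking $k=\pm1$ in (\ref{eq:dual}) gives $G_0(1)=p$.
Taking $k'=-\ind_{\{Q>G_0\}}$ and using (\ref{eq:parts}) gives
$\int(Q-G_0)_+\le a$.

\emph{Step 2: an admissible function with value at least $K(a)$.} Let
$\bar G_0$ be the least concave majorant of $G_0$, and put
$G=\min(Q,\bar G_0)$. Then $G$ is concave, and
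$\int(Q-G)=\int(Q-\bar G_0)_+\le a$. So $G$ is admissible. By (F2), and by
(\ref{eq:jensen}) applied to $G_0$,
\[
\int\varphi(G')\le\int\varphi(\bar G_0')\le\int\varphi(g).
\]
Hence $\int\varphi(q)-\int\varphi(G')\ge K(a)$.

\emph{Step 3: approximation by models with $X=S$.} Let $G$ be any admissible
function, and take $(W,V)$ from (F2) for the pair $G\le Q$. Divide $(0,1)$ into
$n$ intervals $J$ of equal length. On each $J$, let $c_n$ be the quantile
function of $V$ given $W\in J$, with its domain rescaled to $J$. Then $c_n$ has
the same distribution as $q$, and $\int_Jc_n=\int_JG'$ for each $J$.

Consider the model in which $X=S$ is uniform and $\eta=c_n(S)$. It has the
prescribed $q$, and its function $C_n$ satisfies $|C_n-G|\le1/n$. As $G$ is
concave, also $|\bar C_n-G|\le1/n$. Convergence of concave functions implies
convergence of their derivatives almost everywhere. By (\ref{eq:A}),
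(\ref{eq:rep}) and bounded convergence, along these models
\begin{equation}\label{eq:limit}
A\to\int(Q-G)\le a,\qquad M_\varphi\to\int\varphi(q)-\int\varphi(G').
\end{equation}

\emph{Step 4: conclusion.} By (i) and the continuity of $K$, the second limit in
(\ref{eq:limit}) is at most $K(a)$. With Step~2 this proves (iii). For (ii),
apply Steps~1--3 with some $a'\in(0,a)$ in place of $a$. For large $n$ the
models have $A<a$, and their defects tend to $K(a')$. Now let $a'\uparrow a$.
\hfill$\Box$

\subsection*{Proof of Corollary \ref{co:linear}}

If $k$ exists, then $\int d(q,k)=0$, so $K(a)\le\lambda a$ for all $a$.

Conversely, the assumed inequality and Theorem~\ref{th:main}(ii) give
$K(1/n)\le\lambda/n$. Choose $k_n\in\mathcal L$ with
$\int d(q,k_n)+\Lip(k_n)/n\le\lambda/n+1/n^2$. Then $\Lip(k_n)\le\lambda+1/n$
and $\int d(q,k_n)\to0$. From $d(x,k)\ge(1-x)k_++xk_--2\max|\varphi|$ we obtain
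\[
\int d(q,k_n)\ge\min(p,1-p)\bigl(|k_n(0)|-\lambda-1\bigr)-2\max|\varphi| .
\]
So the $k_n$ are uniformly bounded. By the Arzel\`a--Ascoli theorem, a
subsequence converges uniformly to some $k\in\mathcal L$ with
$\Lip(k)\le\lambda$. Then $\int d(q,k)=0$, which is the subgradient condition.
\hfill$\Box$

\subsection*{Proof of Theorem \ref{th:worst}}

(i) Put $\ell=\delta^\ast-\delta$. Its non-increasing rearrangement is
\[
\ell^\downarrow(x)=\inf\{y\ge0:\Leb\{\ell>y\}\le x\},\qquad 0\le x\le1 .
\]
This function is right-continuous, and $\ell^\downarrow(1)=0$. Define a new
score $S^\circ$ as follows. Given $N$, it is uniform on $(0,1)$. Given $D$, it
has the distribution function $1-\ell^\downarrow$ on $[0,1]$. With
$X^\circ=(S^\circ,T)$ we obtain a separable model whose loss of power is
$\ell^\downarrow$. By (\ref{eq:cost}), its defects are
\begin{equation}\label{eq:Mcirc}
M_t^\circ=\inf_{0\le x\le1}\bigl\{t(1-p)\,x+(1-t)\,p\,\ell^\downarrow(x)\bigr\}.
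\end{equation}

In the original model, let $\alpha_0$ be the Type~I error of an $X$-based test
that minimizes (\ref{eq:cost}). Fix $x\in[0,1]$ and $x'>x$. There is
$\alpha_1\in[\alpha_0,\alpha_0+x']\cap[0,1]$ with
$\ell(\alpha_1)\le\ell^\downarrow(x)$. Indeed, if $\alpha_0+x'>1$, we can take
$\alpha_1=1$. Otherwise the interval has length $x'$, while
$\Leb\{\ell>\ell^\downarrow(x)\}\le x$. Since $\delta^\ast$ is non-decreasing,
\[
\delta(\alpha_1)\ge\delta^\ast(\alpha_1)-\ell^\downarrow(x)
\ge\delta^\ast(\alpha_0)-\ell^\downarrow(x).
\]
So the cost of the best cut-off test at level $\alpha_1$ exceeds the minimal
cost by at most $t(1-p)x'+(1-t)p\,\ell^\downarrow(x)$. Let $x'\downarrow x$ and
take the infimum over $x$. This gives $M_t\le M_t^\circ$ for every $t$. By
(\ref{eq:rep}), $M_\varphi\le M_\varphi^\circ$ for every $\varphi$.

(ii) Let $q=\ind_{(0,p)}$ and $k\in\mathcal L$. The affine function
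$u\mapsto k(p)-\Lip(k)(u-p)$ lies above $k$ on $(0,p)$ and below $k$ on $(p,1)$.
By the monotonicity of $d(0,\cdot)$ and $d(1,\cdot)$, it does at least as well
as $k$ in (\ref{eq:K}). Hence $K=K_p$ for this $q$. Rearrangement preserves
$\Delta$. So the first two claims follow from (i) and Theorem~\ref{th:main}.

For the last claim, consider models with $X=S$ uniform and $\eta=c(S)$. By
Step~4 above, those with $A<a$ have defects arbitrarily close to $K_p(a)$. If
$c$ converges in $L^1$, then $C$, $\bar C$ and $Q$ converge uniformly. As in
Step~3, $A$ and $M_\varphi$ then converge too. The conditional densities of $S$
are $c/p$ and $(1-c)/(1-p)$. So the model is smooth if $c$ is a non-constant
polynomial with values in $(0,1)$ and integral $p$. Such polynomials are
$L^1$-dense in $\{c\in\mathcal B:\int c=p\}$. To see this, shrink $c$ slightly
towards $p$ and approximate it by a continuous function with the same bounds.
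Then apply the Weierstrass theorem and add a small affine correction.

(iii) For a separable model put $m(t)=\Leb\{\bar c>t\}$. Then $\int m=p$ and
\[
\int\varphi(\bar c)=\varphi(0)+\int\varphi'm,\qquad
\int\varphi(q)=\varphi(0)+p\int\varphi',\qquad
\int u\,\bar c(u)\,du=\frac12\int m^2 .
\]
Also $\int(Q-\bar C)=\int u\,\bar c(u)\,du-p^2/2$. Therefore
\begin{equation}\label{eq:m}
M_\varphi=\int\varphi'\,(p-m),\qquad
\frac12\int(p-m)^2=\int(Q-\bar C)\le A .
\end{equation}
As $p-m$ has integral $0$, the Cauchy--Schwarz inequality gives
$M_\varphi\le\sigma_\varphi\sqrt{2a}$ whenever $A\le a$. By
Theorem~\ref{th:main}(ii), $K_p(a)\le\sigma_\varphi\sqrt{2a}$.

Conversely, every non-increasing $m:(0,1)\to[0,1]$ with integral $p$ arises from
a separable model with $C=\bar C$. Take $g(u)=\Leb\{m>u\}$ and
\begin{equation}\label{eq:sepmodel}
S\text{ uniform},\qquad \Prob[D\,|\,S]=g(S),\qquad X=(S,T).
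\end{equation}
Let $\psi_n$ be $\varphi'$ truncated to $[-n,n]$. For all small $\theta>0$ we
may choose $m=p-\theta(\psi_n-\int\psi_n)$. Taking moments with respect to
Lebesgue measure on $(0,1)$, we get from (\ref{eq:m})
\[
A=\tfrac12\theta^2\Var\psi_n,\qquad
M_\varphi=\theta\operatorname{Cov}(\varphi',\psi_n)\ge\theta\Var\psi_n .
\]
The inequality holds because $\psi_n$ and $\varphi'-\psi_n$ are both
non-decreasing. Thus $K_p(a)\ge\sqrt{2a\Var\psi_n}$ for all small $a$. Finally,
$\Var\psi_n=\frac12\iint(\psi_n(x)-\psi_n(y))^2\,dx\,dy$ increases to
$\sigma_\varphi^2$ as $n\to\infty$. \hfill$\Box$

\subsection*{Proof of (\ref{eq:brier}) and (\ref{eq:sup})}

Let $k(u)=\mu-\lambda u$ with $\lambda\ge0$. Let $g$ be non-increasing with
integral $p$, and suppose that $g(u)$ maximizes $yk(u)-\varphi(y)$ over
$y\in[0,1]$ for each $u$. Put $a=\int u\,g(u)\,du-p^2/2$. The model
(\ref{eq:sepmodel}) has $A=a$ and $M_\varphi=\int H(g)$. The expression in braces
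in (\ref{eq:Kp}) equals
\[
\int H(g)+\int k\,(g-\ind_{(0,p)})+\lambda a=\int H(g).
\]
Hence $K_p(a)=\int H(g)$.

For the Brier score, $H(x)=x(1-x)$ and $g$ is an affine function truncated to
$[0,1]$. For $p\le1/2$ there are three cases:
\[
\begin{array}{llll}
g(u) & \text{range of }h & a & \int H(g)\\[0.5ex]
\hline\\[-1.5ex]
\min\bigl\{1,\bigl(\frac{p+h-u}{2h}\bigr)_+\bigr\} & 0<h\le p
 & \frac{h^2}{6} & \frac h3\\[1ex]
\frac{2p}{h}\bigl(1-\frac uh\bigr)_+ & 2p\le h\le1
 & \frac{ph}{3}-\frac{p^2}{2} & p-\frac{4p^2}{3h}\\[1ex]
p+h\bigl(\frac12-u\bigr) & 0\le h\le2p
 & \frac{p(1-p)}{2}-\frac h{12} & p(1-p)-\frac{h^2}{12}
\end{array}
\]
Eliminating $h$ gives (\ref{eq:brier}) for $a\le p(1-p)/2$. For larger $a$, use
that $K_p$ is non-decreasing and that $M_{\mathrm B}\le p(1-p)$ in every model.

If $\ell\le\varepsilon$, then taking $x=0$ and $x=1$ in (\ref{eq:Mcirc}) gives
\[
M_t\le M_t^\circ\le\min\{(1-t)p\varepsilon,\ t(1-p)\}.
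\]
Equality holds for the separable model with $\ell^\downarrow=\varepsilon$ on
$[0,1)$. Integrating with respect to $d\varphi'(t)$ and using (\ref{eq:green})
yields (\ref{eq:sup}). \hfill$\Box$

\subsection*{Proof of Proposition \ref{pr:more}}

(i) If $g$ is non-increasing, then $g(S)$ is a non-increasing function of $U$.
Since $U$ and $U^\ast$ have the same law, the rearrangement inequality gives
$\E[g(S)(U-U^\ast)]\le0$. Also $\E[(U-U^\ast)^2]\le4\Var U=1/3$. By
(\ref{eq:A}),
\[
A\le\E[(\eta-g(S))(U-U^\ast)]\le\sqrt{\E[(\eta-g(S))^2]/3}.
\]
For equality take $X=S$ uniform and $\eta=p+h(S-1/2)$ with
$0<h\le2\min(p,1-p)$. Then $U^\ast=1-U$ and $\bar c=p$, so $A=h/6$ and
$M_{\mathrm B}=h^2/12$.

(ii) We decompose $\eta$ into level sets, as \citet{Berman14} do for the
$L^1$-distance to monotonicity. The function $\kappa(y)=y^r-(1-y)^r$ is an
increasing bijection from $[0,1]$ to $[-1,1]$. For $Y\in\{0,1\}$ we have
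$|Y-y|^r=y^r-Y\kappa(y)$. Fix $\lambda>0$. Let $k(v)$ be $-\lambda v$ truncated
to $[-1,1]$, and put $\zeta=\kappa^{-1}\circ k$. Then
\begin{align*}
\lambda\int_{\mathbb R}|\ind_{\{v<0\}}-\zeta(v)|^r\,dv
&=2\int_0^{1/2}y^r\,d\kappa(y)=4^{-r}+2r\int_0^{1/2}y^r(1-y)^{r-1}\,dy\\
&=r\int_0^1y^r(1-y)^{r-1}\,dy=\gamma_r .
\end{align*}
The third equality follows by integrating by parts on $(1/2,1)$ and replacing
$y$ by $1-y$.

For $t\in(0,1)$ put $Y_t=\ind_{\{\eta>t\}}$ and $m_t=\E[Y_t]$. Define
\[
C_t(u)=\E[Y_t\ind_{\{U\le u\}}],\qquad
Q_t(u)=\E[Y_t\ind_{\{U^\ast\le u\}}]=\min(u,m_t),
\]
and $A_t=\int(Q_t-C_t)$. Then $C_t\le Q_t$. Since $\eta=\int Y_t\,dt$, we have
$\int A_t\,dt=A$. By (\ref{eq:parts}),
\begin{align*}
\E\bigl[|Y_t-\zeta(U-m_t)|^r\bigr]
&=\int|\ind_{\{u<m_t\}}-\zeta(u-m_t)|^r\,du
 +\int k(u-m_t)\,(Q_t'-C_t')(u)\,du\\
&\le\gamma_r/\lambda+\lambda A_t .
\end{align*}
The function $z(u)=\int\zeta(u-m_t)\,dt$ is non-increasing with values in
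$[0,1]$. By the definition of $U$, $\E[z(U)\,|\,X]=g(S)$ for a non-increasing
$g$. Two applications of Jensen's inequality give
\[
\E\bigl[|\eta-g(S)|^r\bigr]\le\E\bigl[|\eta-z(U)|^r\bigr]
\le\gamma_r/\lambda+\lambda A .
\]
The infimum over $\lambda$ is $2\sqrt{\gamma_rA}$.

For optimality, let $\varphi(x)=\max_{0\le y\le1}(x\kappa(y)-y^r)$. Then
$\varphi(0)=\varphi(1)=0$ and $\varphi^\ast(\kappa(y))\le y^r$. In a separable
model we therefore have $d(\eta,\kappa(y))\le|\eta-y|^r$, and so
$\inf_g\E[|\eta-g(S)|^r]\ge M_\varphi$. By Theorems~\ref{th:main}(ii)
and~\ref{th:worst}(iii), it remains to show that $\sigma_\varphi^2=2\gamma_r$.

For $r=1$ we have $\varphi(x)=-\min(x,1-x)$, and $\sigma_\varphi^2=1=2\gamma_1$.
For $r>1$ the maximizer $y$ is unique and solves $x\kappa'(y)=ry^{r-1}$. It
increases from $0$ to $1$ with $x$, and $\varphi'(x)=\kappa(y)$. Integration by
parts gives
\[
\sigma_\varphi^2=\int\kappa^2\,dx=1-2\int\kappa(y)\,ry^{r-1}\,dy
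=1-2\bigl(\tfrac12-\gamma_r\bigr)=2\gamma_r .
\]
This completes the proof. \hfill$\Box$

\subsection*{Proof of Proposition \ref{pr:iv}}

The quantities $IV$, $AR$ and $\Delta$ depend only on the conditional laws given
$T$. So we may take $p=1/2$. We may also assume $IV<\infty$. Then $0<q<1$
almost everywhere and $L=\eta/(1-\eta)$. Put $\chi(x)=2(2x-1)\log(x/(1-x))$.
From the definition of $IV$ and from (\ref{eq:area}),
\begin{equation}\label{eq:ivq}
IV=\int\chi(q),\qquad AR+2\Delta=2\int\delta^\ast-1=4\int(1-2u)\,q(u)\,du .
\end{equation}
In terms of $w=\log(x/(1-x))$ we have $2x-1=\tanh(w/2)$ and
$\chi'(x)=4(w+\sinh w)$. So $\chi$ is convex.

Put $B=b+\sinh b$. Define $w(u)\in[-b,b]$ by $w+\sinh w=B(1-2u)$, and let
$q_b=1/(1+e^{-w})$. This is the function $q$ of the model (\ref{eq:extremal}).
We have $|du|=(1+\cosh w)\,dw/(2B)$ and $\tanh(w/2)(1+\cosh w)=\sinh w$.
Therefore
\begin{align*}
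\int\chi(q_b)&=2\int w\tanh(w/2)\,du=\frac1B\int_{-b}^bw\sinh w\,dw=I(b),\\
4\int(1-2u)\,q_b\,du&=2\int(1-2u)\tanh(w/2)\,du\\
&=\frac1{B^2}\int_{-b}^b(w+\sinh w)\sinh w\,dw=R(b).
\end{align*}
For $u\ne1/2$, $|w(u)|$ is strictly increasing in $b$. Hence so is $I$. As $I$
is continuous with limits $0$ and $\infty$, the number $b$ exists and is unique.

By convexity, $\chi(q)\ge\chi(q_b)+4B(1-2u)(q-q_b)$. Integrating and using
(\ref{eq:ivq}) gives
\[
IV\ge I(b)+B\,\bigl(AR+2\Delta-R(b)\bigr).
\]
For $IV=I(b)$ this is (\ref{eq:iv}), with equality whenever $q=q_b$. In the
model (\ref{eq:extremal}), replace $S$ by $-S$ on the event $\{|S|<x\}$. This
does not change $q$. As $x$ runs from $0$ to $b$, the Accuracy Ratio moves
continuously from $R(b)$ to $-R(b)$. So equality is attained for every value in
between.

Finally, $\chi(x)\ge4(2x-1)^2$. By (\ref{eq:ivq}) and the Cauchy--Schwarz
inequality,
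\[
(AR+2\Delta)^2=4\Bigl(\int(1-2u)(2q-1)\,du\Bigr)^2
\le\frac43\int(2q-1)^2\le\frac{IV}{3}.
\]
The constant is optimal because $I(b)\sim b^2/3$ and $R(b)\sim b/3$ as
$b\downarrow0$. \hfill$\Box$

\end{document}
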